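# Coded Caching with Heterogeneous Cache Sizes and Link Qualities: No Formula Exists for Many Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao et al. posed the centralized coded caching problem with user-dependent cache sizes and an error-free link to each subset of users, and solved it for two users. This paper shows that the general problem has neither a closed-form solution nor an exact decision procedure. Every effectively closed convex subset of a cube is an affine section of the memory-rate region for some number of users. The same section works for every library of at least three files, and no link serves more than two users. Consequently, for a fixed and sufficiently large number of users, tightness of the cut-set bound is undecidable, and the region has no single-letter description with bounded alphabets. With 101 users the region is already not semialgebraic, and linear codes are suboptimal by a margin that does not vanish as the library grows.

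## I. Introduction

Maddah-Ali and Niesen [1] showed that caches filled before the demands are known allow one transmission to serve several users. For equal caches and one shared link, the optimal tradeoff is known within a factor of 2.00884 [2]. It is known exactly for two users [3], and for up to five users in the large-library limit [2].

Cao, Zhang, Chen, Liu, Kang and Gündüz [4] formulated the problem for unequal caches and unequal links. User $k$ has a cache of size $M_k$, and a link of capacity $R_D$ reaches each subset $D$ of the $K$ users. They asked for the minimum worst-case delivery latency. For $K=2$ they proved that it is the maximum of at most six explicit ratios, and that linear codes attain it. Coded placement has since been shown to help with three or more unequal caches [5], but the problem for general $K$ has remained open.

The main contributions of this paper are as follows.

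1. The closed entropy cone embeds in the caching problem, using only links that serve one or two users. The embedding holds for every number $N\ge3$ of files (Theorem 1).
2. For 101 users, the region is not semialgebraic, and nonlinear codes beat all linear codes by a margin independent of $N$ (Corollary 1).
3. Every effectively closed convex subset of a cube occurs as a section of the region (Theorem 2).
4. For all sufficiently large fixed $K$, the region is undecidable and cannot be described by any formula built from polynomials, logarithms and real quantifiers (Corollary 2).

The closest earlier work is the duality of Chan and Grant [6], which encodes entropy functions in multi-hop networks with designed source messages and demands. That freedom is absent here. There is a single hop, all files play the same role, and one placement must serve all $N^K$ demand vectors. Theorem 1 overcomes these restrictions.

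Much is known about the complexity of entropy constraints themselves. Li [7], Kühne and Yashfe [8], and Yashfe [9] proved undecidability results in which the number of variables is part of the input. The four-variable cone is not polyhedral [10] and, by a theorem of Takahashi, not semialgebraic [11]. Recent preprints show that information inequalities are undecidable [12] and that a constrained maximum over a fixed entropy cone can be noncomputable [13]. Proposition 1 below overlaps with [13], and no priority is claimed for these phenomena in entropy cones. It is proved here in the bounded form that caching requires. Its encoding of a group by triangles follows [8], [9].

### A. Notations

Let $[n]=\{1,\dots,n\}$. The closure of the set of entropy vectors of $n$ finite random variables is denoted by $\bar\Gamma_n$, and its members are called *almost entropic*. It is a convex cone [14]. Hence it is preserved by conditioning on a variable and by adjoining independent variables of any given entropies.

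The usual language of random variables is used for almost entropic functions $h$. We write $A\le B$, and say that $B$ determines $A$, if $h(A|B)=0$. We write $A\equiv B$ if each determines the other.

## II. System Model

A server holds independent files $W_1,\dots,W_N$, each uniform on $F$ bits. Write $\mu_k=M_k/N$. A *caching and delivery code* with cache fractions $\mu=(\mu_k)$ and rates $r=(r_D)$ consists of:

1. caching functions, which map the library to contents $Z_k$ of at most $N\mu_kF$ bits;
2. for each demand $d\in[N]^K$, encoding functions, which map the library to messages $X_D^d$ of at most $r_DF$ bits;
3. decoding functions, which recover $W_{d_k}$ without error from $Z_k$ and $(X_D^d)_{D\ni k}$.

**Definition 1.** The *memory-rate region* $\mathcal R_{N,K}$ is the closure of the set of pairs $(\mu,r)$ for which a code exists for some $F$. The optimal latency of an instance $(\mu,R)$ is
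$$T_N^*(\mu,R)=\inf\{T:(\mu,TR)\in\mathcal R_{N,K}\}.$$
An instance is *pairwise* if $R_D=0$ whenever $|D|\ge3$.

Every user in the instances below has a private link of positive capacity. Taking the closure therefore does not change $T_N^*$, since any $o(F)$ excess bits can be sent over the private links.

The cut-set bound for user $k$ is $\mu_k+\sum_{D\ni k}r_D\ge1$. Call user $k$ *tight* if
$$\mu_k+\sum_{D\ni k}R_D=1. \tag{1}$$
Our instances all have tight users. Thus $T_N^*\ge1$, with equality exactly when $(\mu,R)\in\mathcal R_{N,K}$.

Suppose that $(\mu,R)\in\mathcal R_{N,K}$. Take codes approaching this point, divide all entropies by $F$, and pass to a convergent subsequence. This gives an almost entropic function $H$ on the files, caches and messages. It satisfies the decoding conditions, $H(Z_k)\le N\mu_k$ and $H(X_D^d)\le R_D$. Let $W_{-n}$ denote all files except $W_n$.

**Lemma 1.** Let user $k$ be tight and let $d_k=n$. Then:

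- (a) $H(Z_k|W_{-n})=\mu_k$;
- (b) $X_D^d\le(Z_k,W_n)$ for every $D\ni k$;
- (c) given $(Z_k,W_{-n})$, the messages $X_D^d$, $D\ni k$, are independent and have entropies $R_D$.

*Proof.* Decoding and (1) give $H(W_j|Z_k)\le1-\mu_k$ for every $j$. Also $H(W_1,\dots,W_N|Z_k)\ge N(1-\mu_k)$. Hence
$$H(W_n|Z_k)=H(W_n|Z_k,W_{-n})=1-\mu_k,$$
which gives (a). Let $X=(X_D^d)_{D\ni k}$. Then $H(X|Z_k,W_n)=H(X|Z_k)-H(W_n|Z_k)\le0$, which is (b). Finally, $H(X|Z_k,W_{-n})\ge1-\mu_k=\sum_{D\ni k}R_D$, which gives (c). ∎

## III. Prescribed Entropy Problem $\mathcal Q(g)$

Let $\mathcal S$ be a family of nonempty subsets of $[n]$. Assume that it contains all singletons, and that it contains $S\setminus\{\max S\}$ whenever $S\in\mathcal S$ and $|S|\ge2$. A *specification* is a function $g:\mathcal S\to\mathbb R$ whose increments
$$\Delta(S)=g(S)-g(S\setminus\{\max S\}),\qquad g(\emptyset)=0,$$
are nonnegative. It is *realizable* if it agrees on $\mathcal S$ with some $h\in\bar\Gamma_n$.

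We associate with $g$ a pairwise instance $\mathcal Q(g)$. It has the following users.

- For each $S\in\mathcal S$ there is a *storage user* $v_S$. We write $v_i$ for $v_{\{i\}}$.
- For each $i\in S\in\mathcal S$ with $|S|\ge2$, call $e=\{v_i,v_S\}$ an *edge* and put $c_e=g(\{i\})$. Each edge has a *helper* $a_e$ and a *hub* $u_e$.
- For each $S\in\mathcal S$ there are two *probes* $b_S$ and $b'_S$.

Put $c(v)=\sum_{e\ni v}c_e$ and $\pi=2\sum_ec_e$. The cache fractions are
$$\mu(v_S)=g(S)+c(v_S),\quad \mu(a_e)=2c_e,\quad \mu(u_e)=0,\quad \mu(b_S)=\mu(b'_S)=\pi+g(S).$$
The two-user links are as follows.

| Link | Capacity |
|---|---|
| $u_e$ with $a_e$, and $u_e$ with each end of $e$ | $c_e$ each |
| each probe with each helper $a_e$ | $2c_e$ |
| $b_S$ with $v_S$ | $g(S)$ |
| $b'_S$ with $v_i$, for $i\in S$ | $\Delta(S\cap[i])$ |

The private link of $u_e$ has capacity $1-2c_e$. Every other user gets the private capacity that makes it tight. The parameters are rational affine functions of $g$, and they determine $g$.

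**Theorem 1.** There is $\varepsilon>0$, depending only on $\mathcal S$, such that the following holds for every specification with $\max g\le\varepsilon$ and every $N\ge3$. The instance $\mathcal Q(g)$ has $T_N^*=1$ if $g$ is realizable, and $T_N^*>1$ otherwise.

We take $\varepsilon$ small enough that all private capacities are positive and that the file components in Section III-B fit into one file.

### A. The converse proof of Theorem 1

Suppose that $T_N^*=1$. Let $H'=H(\,\cdot\,|W_{-1})$. By Lemma 1(a), $H'(Z_k)=\mu_k$ for every user other than a hub. The next lemma shows that a hub, which has no cache, forces the interference on its three links to align.

**Lemma 2.** Let $x,y,z$ be the helper and the two ends of an edge $e$, in any order. There is a variable $Y_{e,x}$ such that
$$H'(Y_{e,x})=H'(Y_{e,x}|Z_x)=c_e,\qquad H'(Y_{e,x}|Z_y)=H'(Y_{e,x}|Z_z)=0.$$

*Proof.* Let $x$ request $W_1$, let $y$ and $z$ request $W_2$, and let $u_e$ request $W_3$. Denote the messages on the three shared links of the hub by $X_x,X_y,X_z$. The hub receives a total rate of $1+c_e$ and decodes $W_3$, so
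$$H(X_x,X_y,X_z|W_3)\le c_e.$$
Lemma 1(c) for $y$ gives $H(X_y|W_3)\ge c_e$. Hence $X_x\le(X_y,W_3)$, and Lemma 1(b) gives $X_x\le(Z_y,W_2,W_3)$. The same argument applies to $z$. Lemma 1(c) for $x$ gives $H'(X_x|Z_x)=c_e$. Take $Y_{e,x}=X_x$. ∎

In the rest of this subsection, independence and determination refer to $H'$. Let $Z_A$ be the collection of all helper caches.

*Lower bounds.* Let one probe request $W_1$ and all other users request $W_2$. By Lemma 1(b), the message on each shared link of the probe is determined by the cache at the other end. By Lemma 1(c), these messages are independent and have full entropy.

The links to the helpers give $H'(Z_A)\ge\pi$. Since $\pi=\sum_eH'(Z_{a_e})$, the helper caches are independent and $H'(Z_A)=\pi$. Using all shared links of $b_S$, and then those of $b'_S$, we obtain
$$H'(Z_{v_S}|Z_A)\ge g(S),\qquad H'\big((Z_{v_i})_{i\in S}\,\big|\,Z_A\big)\ge g(S). \tag{2}$$

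*Upper bounds.* For an edge $e=\{v,v'\}$, the variable $Y_{e,v'}$ is determined by $Z_v$, whereas $Y_{e,v}$ is independent of $Z_v$. So these two variables are independent. Both are determined by $Z_{a_e}$. It follows that all the variables $Y_{e,v}$, for $v\in e$, are mutually independent.

For a storage user $v$, let $P_v$ collect the variables $Y_{e,v'}$ over all edges $e=\{v,v'\}$. It has entropy $c(v)$, and it is determined both by $Z_v$ and by $Z_A$. Therefore
$$H'(Z_{v_S}|Z_A)\le\mu(v_S)-c(v_S)=g(S). \tag{3}$$
For an edge $e=\{v_i,v_S\}$, both ends determine $Y_{e,a_e}$, and $P_{v_i}$ is independent of $P_{v_S}$. Hence
$$H'(Z_{v_i},Z_{v_S}|Z_A)\le\mu(v_i)+\mu(v_S)-c_e-c(v_i)-c(v_S)=g(S). \tag{4}$$

By (2) and (4), $Z_{v_i}\le(Z_{v_S},Z_A)$ for every $i\in S$. Together with (2) and (3), this shows that the almost entropic function
$$h(S)=H'\big((Z_{v_i})_{i\in S}\,\big|\,Z_A\big),\qquad S\subseteq[n], \tag{5}$$
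agrees with $g$ on $\mathcal S$. ∎

### B. The achievability proof for Theorem 1

Let $h\in\bar\Gamma_n$ agree with $g$. As in [15], approximate $h$ by the entropy vector of a distribution with rational probabilities. Let $\Omega$ be the set of length-$F$ sequences having exactly that joint type. For $\omega\in\Omega$, let $\xi_S(\omega)$ consist of its component sequences indexed by $S$.

Below, $o(1)$ tends to zero as the approximation improves and $F$ grows. We have $\log|\xi_S(\Omega)|=(h(S)+o(1))F$. Permutations of the positions act transitively on $\Omega$. So for $S\subseteq S'$, all fibers of the projection $\xi_{S'}(\Omega)\to\xi_S(\Omega)$ have the same size.

Fix $i\in S\in\mathcal S$. Given $\xi_{S\cap[i-1]}$, the possible values of $\xi_i$ form a list of size $L=2^{(\Delta(S\cap[i])+o(1))F}$. Assign to each value of $\xi_i$ a uniformly random label in $[L]$. A given label occurs at least $F$ times in a given list with probability at most $1/F!$. There are at most $4^F$ pairs of a label and a list, so for large $F$ some labeling avoids all these events. Fix one and call it $\varphi_{S,i}$. The labels $\varphi_{S,i}(\xi_i)$, $i\in S$, then leave at most $F^n$ candidates for $\xi_S$.

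Represent each file injectively as an element of a product set of size $2^{(1+o(1))F}$, with these components:

- an element $\omega\in\Omega$;
- a string $p_{e,v}$ of $c_eF$ bits for each edge $e$ and each end $v\in e$;
- a string $q_{b,k}$ of $R_{\{b,k\}}F$ bits for each probe $b$ and each user $k$ linked to it;
- a remainder.

Lengths are rounded, and shorter strings are padded with zeros before addition.

**Placement phase.** The following is stored for every file. User $v_S$ stores $\xi_S(\omega)$, and also $p_{e,v'}$ for each edge $e=\{v_S,v'\}$. Helper $a_e$ stores both strings $p_{e,v}$. Probe $b$ stores all strings $q_{b,k}$.

**Delivery phase.** Write $t[k]$ for the component $t$ of the file requested by user $k$. For an edge $e=\{v,v'\}$ with $v=v_i$ and $v'=v_S$, put
$$Y=\xi_i[a_e]\oplus p_{e,v}[v]\oplus p_{e,v'}[v'].$$
The links joining $u_e$ to $a_e$, $v$ and $v'$ carry, respectively,
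$$Y,\qquad Y\oplus p_{e,v'}[u_e],\qquad Y\oplus p_{e,v}[u_e].$$
Each of $a_e,v,v'$ has cached all terms of its message except its own, and recovers that term. The hub subtracts the first message from the other two and obtains $2c_eF$ bits of its file.

The link between a probe $b$ and a user $k$ carries $t[b]\oplus q_{b,k}[k]$, where:

- $t$ is the pair of strings stored by $k$, if $k$ is a helper;
- $t=\xi_S$, if $(b,k)=(b_S,v_S)$;
- $t=\varphi_{S,i}(\xi_i)$, if $(b,k)=(b'_S,v_i)$.

Each end cancels the term intended for the other.

Every user other than a hub now knows, about its own file, one variable $\xi_S$ (up to $F^n$ candidates) and a set of distinct strings. Their total size equals its cache fraction plus its shared capacities, up to $o(1)$. Since the fibers have equal sizes, each user $k$, including each hub, is left with at most $2^{(R_{\{k\}}+o(1))F}$ candidates for its file. The server sends the index of the correct candidate over the private link. Decoding is error-free for every demand vector. ∎

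**Remark 1.** Theorem 1 holds for $N=2$ if three-user links are allowed. Replace each hub by one link of capacity $c_e$ that carries $Y$ to $a_e,v,v'$. Lemma 2 then follows directly from Lemma 1.

### C. Comparison and analysis

Without caches the problem is elementary for $N\ge K$. By the max-flow min-cut theorem, the region is given by $\sum_{D\cap S\ne\emptyset}r_D\ge|S|$ for all $S\subseteq[K]$. With caches and two users, the region is still a polyhedron [4]. Theorem 1 shows that this does not persist.

**Corollary 1.** Let $K=101$ and $N\ge3$.

1. The region $\mathcal R_{N,K}$ is not semialgebraic. In particular, Shannon-type inequalities on the files, caches and messages do not characterize it.
2. There are a rational pairwise instance and $\delta>0$, both independent of $N$, such that $T_N^*=1$, while linear codes over any finite field need latency at least $1+\delta$.

*Proof.* Take $n=4$ and let $\mathcal S$ contain all 15 nonempty subsets. There are 28 edges, and hence $15+56+30=101$ users. By Theorem 1, a truncation of $\bar\Gamma_4$ is affinely equivalent to the intersection of $\mathcal R_{N,K}$ with a polytope. The cone $\bar\Gamma_4$ is not semialgebraic [11], whereas Shannon-type inequalities define a polyhedron. This proves the first claim.

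Ingleton's inequality holds for ranks of subspaces but fails for some entropy vectors [16]. Since $\bar\Gamma_4$ is convex with nonempty interior, it contains a small rational $g$ that violates this inequality. For linear codes, the function (5) is a limit of normalized rank functions, so it cannot equal $g$. Thus linear codes cannot approach $\mathcal Q(g)$ for any fixed $N\ge3$.

It remains to make the margin uniform. Given a linear code for $N$ files, form three large files from $\lfloor N/3\rfloor$ files each, and set the other files to zero. Serve each demand by $\lfloor N/3\rfloor$ deliveries. This is a linear code for three files with the same rates, and with cache fractions multiplied by $N/(3\lfloor N/3\rfloor)$. If the margin tended to zero along a sequence $N\to\infty$, these codes would approach $\mathcal Q(g)$, a contradiction. ∎

## IV. General Problem $\mathcal Q(\mu,R)$

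A set $\mathcal K\subseteq\mathbb R^m$ is *effectively closed* if some algorithm enumerates open rational boxes whose union is its complement.

**Theorem 2.** Let $\mathcal K\subseteq[0,1]^m$ be nonempty, convex and effectively closed. There are a number $K$ and an injective rational affine map $\theta\mapsto(\mu(\theta),R(\theta))$, from $[0,1]^m$ to pairwise instances with $K$ users, such that for every $N\ge3$,
$$T_N^*(\mu(\theta),R(\theta))=1\ \text{ if }\theta\in\mathcal K,\qquad T_N^*(\mu(\theta),R(\theta))>1\ \text{ if }\theta\notin\mathcal K.$$

An *entropy system* is a finite list of equations $\sum_j\pm h(S_j)=\ell(\theta)$, where each $\ell$ is a rational affine function. The list must fix the joint entropy of all variables at a constant. The system is *solvable at $\theta$* if it has an almost entropic solution.

**Lemma 3.** For every entropy system there is a specification $g_\theta$, rational affine in $\theta\in[0,1]^m$, that is realizable exactly when the system is solvable at $\theta$. Each right-hand side $\ell(\theta)$ occurs, up to an additive constant, as a value of $g_\theta$.

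The proof is in Appendix A. Realizability is unaffected by scaling. So Theorem 2 follows from Theorem 1, Lemma 3 and the next proposition.

**Proposition 1.** There is an entropy system that is solvable at $\theta\in[0,1]^m$ exactly when $\theta\in\mathcal K$. Each $\theta_j/5$ is one of its right-hand sides.

We first express $\mathcal K$ by tilings. Wang tiles are unit squares with colored sides, and adjacent sides in a tiling must have equal colors.

**Lemma 4.** There is a finite set $\mathcal T$ of Wang tiles, with labels $\lambda:\mathcal T\to\{0,1\}^m$, such that:

- (a) for each $\theta\in\mathcal K$, some tiling of $\mathbb Z^2$ has average label tending to $\theta$ on the squares $\{0,\dots,L-1\}^2$;
- (b) under every translation-invariant probability measure on tilings, the expected label lies in $\mathcal K$.

The proof is in Appendix B.

The difficulty is that entropy constraints give only a submodular function of the tiles at distant sites, whereas (b) needs a probability measure. We therefore use two layers of tiles, $\alpha$ and $\beta$. Additional moves slide the second layer over the first. They turn additivity at one site into additivity across all sites.

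Let $G$ be the direct product of $\mathbb Z^2$ with the free group on generators $s_c$, $c\in\mathbb Z_5$. Write it multiplicatively. Let $t_1,t_2,t_3,t_4$ be the unit steps east, north, west and south. Let $\Sigma$ be the set of elements of word length at most two. The set of *states* is
$$\mathcal C=\{(\alpha,\beta,x,y)\in\mathcal T^2\times\mathbb Z_5^2:\ \alpha=\beta\text{ if }x=0\}.$$
An *event* is a pair $(\gamma:P)$ with *site* $\gamma\in G$ and $P\subseteq\mathcal C$. We describe $P$ by a condition on the state. The following *rules* declare certain pairs of events equivalent, for all $a\in[4]$ and $b,c\in\mathbb Z_5$.

- **R1.** $(t_a:P)\sim(1:P)$ whenever $P$ is a condition on $x,y$ only.
- **R2.** $(1:\alpha\text{ has east color }\kappa)\sim(t_1:\alpha\text{ has west color }\kappa)$ for every color $\kappa$. The same holds for north, south and $t_2$.
- **R3.** $(s_c:\alpha=\tau)\sim(1:\alpha=\tau)$ for every $\tau\in\mathcal T$.
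- **R4.** $(s_{a-b}:x=a,\ \beta\in Q)\sim(t_a:y=b,\ \beta\in Q)$ for every $Q\subseteq\mathcal T$.

The entropy system has variables $V_i$, $D_{i,\sigma}$, $A_{\sigma,P}$ and $B_P$, for $i\in\mathbb Z_3$, $\sigma\in\Sigma$ and $P\subseteq\mathcal C$. Two variables are *matched by* $D$ if each is determined by the other together with $D$. The equations are as follows.

- **E1.** $h(V_i)=h(D_{i,\sigma})=1$ and $h(V_1,V_2,V_3)=3$. Any two of $V_i,V_{i+1},D_{i,\sigma}$ determine the third. If $\sigma\sigma'\sigma''=1$, then $h(D_{1,\sigma},D_{2,\sigma'},D_{3,\sigma''})=2$.
- **E2.** $A_{\sigma,P}\le V_1$ and $B_P\le V_2$, and these two variables are matched by $D_{1,\sigma}$.
- **E3.** $(A_{1,P},A_{1,Q})\equiv A_{1,P\cap Q}$, and $P\mapsto1-h(A_{1,P})$ is a probability measure on $\mathcal C$.
- **E4.** $A_{\sigma,P}\equiv A_{\sigma',Q}$ for every rule $(\sigma:P)\sim(\sigma':Q)$.
- **E5.** The measure in E3 gives mass $1/5$ to $\{x=0\}$, and mass $\theta_j/5$ to $\{x=0,\ \lambda_j(\alpha)=1\}$ for $j\in[m]$.

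By E1 and E2, the joint entropy of all variables is 3. We include this equation in the system.

### A. Converse proof of Proposition 1

Suppose that the system is solvable at $\theta$.

**Lemma 5.** The solution extends to a countable family of variables, almost entropic on each finite subfamily, that contains $A_{\gamma,P}\le V_1$ for all $\gamma\in G$ and $P\subseteq\mathcal C$. The joint entropies of these variables are unchanged when all sites are multiplied on the left by the same element of $G$.

The proof is in Appendix C. For a finite set $J$ of events, let $A_J$ be the corresponding tuple and put
$$w(J)=1-h(A_J).$$
Then $w$ is nonnegative, nonincreasing in $J$, and invariant under left translation. By E3, two events at the same site may be replaced by their intersection. By E4, equivalent events may be exchanged, also after translating a rule.

Say that $(\gamma:P)$ *splits* $J$ if
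$$w(J)=w(J,(\gamma:P))+w(J,(\gamma:P^c)).$$
By E3, every event splits the empty set.

**Lemma 6.** If $(\gamma:P)$ splits $J$, then it splits $J\cup\{(\gamma:Q)\}$ for every $Q$.

*Proof.* Put $A=A_{\gamma,P}$ and $A'=A_{\gamma,P^c}$. Since $h(A,A')=1=h(V_1)$, splitting is equivalent to $I(A;A'|A_J)=0$. By E3,
$$A_{\gamma,Q}\equiv(A_{\gamma,Q\cup P},\,A_{\gamma,Q\cup P^c}).$$
The first variable on the right is determined by $A$, and the second by $A'$. Conditioning on a function of either argument cannot increase a conditional mutual information. ∎

Say that a coordinate of the state *splits $J$ at $\gamma$* if every event at $\gamma$ defined by that coordinate splits $J$. In that case, repeated use of Lemma 6 shows that $w(J)$ is the sum, over the values of the coordinate, of $w$ evaluated on $J$ together with that value.

*Step 1: $y$ splits every finite set of events with sites in $\mathbb Z^2$, at every site of $\mathbb Z^2$.* Add the events one at a time. By R1, an event concerning $y$ may be moved to the site of the new event. Then Lemma 6 applies.

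Call $J$ a *pattern* if it is a finite set of events $(u:\alpha=\tau_u)$ with $u\in\mathbb Z^2$.

*Step 2: if $\beta$ splits a pattern $J$ at $u\in\mathbb Z^2$, it also splits $J$ at $ut_a$ for each $a\in[4]$.* Fix $b\in\mathbb Z_5$ and put $s=s_{a-b}$. By invariance, $\beta$ splits $sJ$ at $su$. Since $s$ commutes with $\mathbb Z^2$, rule R3 makes $sJ$ equivalent to $J$. By Lemma 6, $\beta$ splits $J\cup\{(su:x=a)\}$ at $su$. Applying R4, translated by $u$, to the three terms of this identity gives
$$w(J,(ut_a:y=b))=w(J,(ut_a:y=b,\beta\in Q))+w(J,(ut_a:y=b,\beta\notin Q))$$
for every $Q\subseteq\mathcal T$. Sum over $b$ and use Step 1 on each term. The result says that $(ut_a:\beta\in Q)$ splits $J$.

*Step 3: $\beta$ splits every pattern at every site of $\mathbb Z^2$.* Use induction on the size of the pattern. When an event at $u$ is added, splitting at $u$ is preserved by Lemma 6. Step 2 then carries it to every other site.

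*Step 4: construction of a random tiling.* For a pattern $J$, put $\nu(J)=5\,w(J,(1:x=0))$. By E5, $\nu(\emptyset)=1$. By R1, the event $x=0$ may be placed at any site $u\in\mathbb Z^2$. Step 3 and Lemma 6 show that $\beta$ splits $J\cup\{(u:x=0)\}$ at $u$. Since $\alpha=\beta$ on states with $x=0$, it follows that
$$\nu(J)=\sum_{\tau\in\mathcal T}\nu(J,(u:\alpha=\tau)).$$
By Kolmogorov's extension theorem, $\nu$ defines a probability measure on $\mathcal T^{\mathbb Z^2}$. It is translation-invariant, by the invariance of $w$ and R1.

If a pattern contains two mismatched neighbors, R2 reduces them to disjoint events at one site, so the pattern has mass zero. Thus $\nu$ is supported on tilings. Its expected label is $\theta$ by E5, and Lemma 4(b) gives $\theta\in\mathcal K$. ∎

### B. Achievability proof of Proposition 1

Let $\theta\in\mathcal K$, and take the tiling of Lemma 4(a). Its restriction to $\{0,\dots,L-1\}^2$ defines a map $\chi:\mathbb Z_L^2\to\mathcal T$. Let $G$ act on the right on $\Omega=\mathbb Z_L^2\times\mathbb Z_5^L$ by
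$$(z,\eta)t_a=(z+t_a,\eta),\qquad (z,\eta)s_c=\big(z,(\eta_L+c,\eta_1,\dots,\eta_{L-1})\big).$$
Let $\delta(\eta)$ be the vector sum of the steps $t_{\eta_j}$ over all letters of $\eta$ preceding its first zero. If there is no zero, use all letters. Give the point $(z,\eta)$ the state
$$\big(\chi(z),\ \chi(z+\delta(\eta)),\ \eta_1,\ \eta_L\big).$$
This lies in $\mathcal C$, because $\eta_1=0$ implies $\delta(\eta)=0$.

Interpret $(\gamma:P)$ as the set of $\omega\in\Omega$ for which $\omega\gamma$ has its state in $P$. Then R1 and R3 hold exactly. Rule R2 fails on at most a fraction $1/L$ of $\Omega$.

For R4, both sides require $\eta_L=b$. The move $s_{a-b}$ then puts the letter $a$ at the front of $\eta$. This adds $t_a$ to $\delta(\eta)$, provided that one of $\eta_1,\dots,\eta_{L-1}$ is zero. So R4 fails on at most a fraction $(4/5)^{L-1}$.

Let $V_1,V_2,V_3$ be independent and uniform on $\mathbb F_2^{\Omega}$. Put
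$$D_{i,\sigma}(\omega)=V_i(\omega)+V_{i+1}(\omega\sigma).$$
Let $A_{\sigma,P}$ be the restriction of $V_1$ to the complement of $(\sigma:P)$. Let $B_P$ be the restriction of $V_2$ to the complement of $(1:P)$.

Divide all entropies by $|\Omega|$. If $\sigma\sigma'\sigma''=1$, then
$$D_{1,\sigma}(\omega)+D_{2,\sigma'}(\omega\sigma)+D_{3,\sigma''}(\omega\sigma\sigma')=0.$$
Hence E1 holds, and E2 and E3 are immediate. Equations E4 and E5 hold with errors tending to zero as $L\to\infty$. A subsequential limit solves the system. This completes the proofs of Proposition 1 and Theorem 2. ∎

### C. Consequences

**Corollary 2.** There is $K_0$ such that the following hold for every fixed $K\ge K_0$ and $N\ge3$.

1. No algorithm decides, for a rational pairwise instance, whether the optimal latency equals the single-user cut-set bound.
2. Some line segment with rational endpoints meets $\mathcal R_{N,K}$ in a segment with a noncomputable endpoint.
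3. The region $\mathcal R_{N,K}$ is not definable in any o-minimal expansion of the real field.

*Proof.* Adding a user with no cache and a private link of capacity 1 does not affect Theorem 2. So it suffices to prove each claim for one value of $K$.

Let $\mathcal H$ be the halting set, and put $\rho=1-\sum_{j\in\mathcal H}4^{-j}$. This number is noncomputable, but it is the limit of a computable nonincreasing sequence. Thus $\mathcal K=[0,\rho]$ is effectively closed, and Theorem 2 gives the second claim. An algorithm as in the first claim would compute $\rho$ by bisection.

For the third claim, let $\mathcal K$ be the closed convex hull of the points $(1/j,1/j^2)$, $j\ge1$. It is cut out by a computable list of half-planes, so it is effectively closed. The set of $t$ with $(t,t^2)\in\mathcal K$ is $\{0\}\cup\{1/j:j\ge1\}$. If the region were definable, this set would be too. But definable subsets of the line in an o-minimal structure are finite unions of points and intervals. ∎

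The real field with exponentiation is o-minimal [17]. The third claim therefore excludes every finite formula built from arithmetic, exponentials, logarithms, real constants and quantifiers over real variables. This includes all linear programs and all single-letter expressions whose auxiliary variables have bounded alphabets.

## V. Conclusions

The two-user formula of [4] has no counterpart for an arbitrary number of users. Links serving at most two users already produce every effectively closed convex set as a section of the region, whatever the library size $N\ge3$. Approximation remains possible: dividing each shared link equally between its two users achieves twice the cut-set latency on any pairwise instance.

The constant $K_0$ obtained here is very large, and the results do not rule out computing $T_N^*$ to any prescribed accuracy. They also do not settle the symmetric single-link problem of [1]. The least number of users for which the region is not a polyhedron lies between 3 and 101.

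## Appendix

### A. Proof of Lemma 3

Let the system fix the joint entropy of its variables at $B$.

*Reduction to prescribed values.* Let $O$ be the set of current variables, whose joint entropy is a known constant. Let $S\subseteq O$ satisfy $h(S)\le B$. Adjoin variables $U,Y$ and prescribe
$$h(U)=h(U,Y)=B,\qquad h(O,U)=h(O)+B,\qquad h(S,Y)=B.$$
These equations force $Y$ to be independent of $O$, with entropy $B-h(S)$. Every solution can be extended to satisfy them. Call $Y$ a *complement* of $S$.

For each term $-h(S_j)$ of an equation, adjoin a complement $Y_j$ of $S_j$. For each term $+h(S_j)$, let $Y_j$ be a complement of a complement of $S_j$. The variables $Y_j$ are independent. So the equation is equivalent to prescribing their joint entropy as $\ell(\theta)$ plus $B$ times the number of negative terms.

We now have a system on some ground set $[n]$ consisting only of prescribed values $h(S)=\ell_S(\theta)$, $S\in\mathcal S_0$. Its solutions are uniformly bounded.

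*Reduction to a specification.* The functions $S\mapsto\mathbf 1\{S\cap T\ne\emptyset\}$, for nonempty $T\subseteq[n]$, form a basis of the functions on nonempty subsets of $[n]$. Let $\kappa_T(h)$ be the coordinates of $h$ in this basis. Choose an integer $C$ such that $|\kappa_T(h)|\le C$ for all solutions. For a large integer $C'$, define on $[n+1]$
$$g_\theta(S)=C\,\big|\{T:T\cap S\ne\emptyset\}\big|\quad(\emptyset\ne S\subseteq[n]),\qquad g_\theta(\{n+1\})=C',$$
$$g_\theta(S\cup\{n+1\})=C'+\ell_S(\theta)\quad(S\in\mathcal S_0).$$
If $C'$ is large enough, this is a specification for all $\theta\in[0,1]^m$. Conditioning a realization on variable $n+1$ gives a solution of the system.

Conversely, given a solution $h$, adjoin independent variables $U_T$ of entropies $C-\kappa_T(h)$. Append $U_T$ to every variable $i\in T$. Let variable $n+1$ consist of all the $U_T$ and one more independent variable that brings its entropy to $C'$. This realizes $g_\theta$. ∎

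### B. Proof of Lemma 4

We use the following theorem of Durand, Romashchenko and Shen [18, Theorem 1], also proved by Aubrun and Sablik [19]. Let $\mathcal X$ be the set of bi-infinite sequences over a finite alphabet that avoid a recursively enumerable set of words. Then there is a finite set of labeled Wang tiles whose tilings have as label arrays exactly the arrays in which every row is the same sequence of $\mathcal X$. (The passage from local rules to Wang tiles is the standard block recoding.)

Take the alphabet $\{0,1\}^m$. Forbid a word of length $L$ if the closed box of radius $1/L$ around its average misses $\mathcal K$. By compactness, this is witnessed by finitely many of the enumerated open boxes. So the forbidden words are recursively enumerable.

For $\theta\in\mathcal K$, the sequence $\lfloor(j+1)\theta\rfloor-\lfloor j\theta\rfloor$, with floors taken coordinatewise, avoids these words and has average $\theta$. This proves (a).

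Under an invariant measure, the expected label equals the expected average of $L$ consecutive labels in a row. By convexity, it is within $1/L$ of $\mathcal K$ in the maximum norm for every $L$. This proves (b). ∎

### C. Proof of Lemma 5

We use the Ahlswede–Körner lemma [20, Lemma 5], [21, Lemma 2]. Given variables $P,Q,S$ of an almost entropic function, there is an almost entropic extension with a variable $C\le(P,Q)$ such that
$$h(P|C)=h(P|S),\qquad h(Q|C)=h(Q|S),\qquad h(P,Q|C)=h(P,Q|S). \tag{6}$$
The cited statement concerns many independent copies of random variables. This form follows by applying it to approximating distributions and taking a subsequential limit.

By E1, $D_{i,\sigma}$ is independent of $V_i$ and of $V_{i+1}$. So two families, determined by $V_i$ and $V_{i+1}$ and matched member by member by $D_{i,\sigma}$, have equal joint entropies. In particular, a match is unique up to $\equiv$.

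Call $(D,D',D'')=(D_{1,\sigma},D_{2,\sigma'},D_{3,\sigma''})$ a *triangle* if $\sigma\sigma'\sigma''=1$. Any two of its sides, together with their common vertex $V_i$, determine all three vertices. Hence any two sides have joint entropy 2 and determine the third.

*Completing a match around a triangle.* Suppose that $A\le V_1$ and $A'\le V_2$ are matched by $D$ and have entropy $a$. Put
$$P=V_3,\qquad Q=(A,D''),\qquad S=(A',D').$$
Then $h(Q)=h(S)=a+1$, $h(P,Q)=h(P,S)=2$ and $h(P,Q,S)=3$. Also $(Q,S)\le(A,D',D'')$, so $h(Q,S)\le a+2$. These values give
$$I(S;P)=I(S;Q)=I(S;P,Q)=a.$$
The variable $C$ in (6) therefore satisfies $h(C)=I(C;P)=I(C;Q)=a$. Thus $C\le V_3$ and $C\le(A,D'')$.

Given $D''$, both $C$ and $A$ have entropy $a$, so they are matched by $D''$. Consequently, $C$ and $A'$ determine each other given $(D',D'')$. Since $D''$ is independent of $(V_2,V_3)$, it can be dropped from this conditioning. So $C$ and $A'$ are matched by $D'$.

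The argument is symmetric in the three sides. Repeating it countably many times, we obtain an extension in which every matched pair has been completed around every triangle.

*The group action.* Let $\mathcal L_i$ be the set of classes, under $\equiv$, of variables determined by $V_i$ that have a match by $D_{i,1}$ at $V_{i+1}$. At a vertex of a triangle, a variable has a match along one adjacent side exactly when it has a match along the other. Apply this to the triangles formed from $\sigma,\sigma^{-1},1$ in any order, and to the triangle $(1,1,1)$. It follows that each $D_{i,\sigma}$ induces a bijection $\mathcal L_i\to\mathcal L_{i+1}$. These bijections preserve joint entropies, and their composition around a triangle is the identity.

Identify the three sets $\mathcal L_i$ through the sides $D_{i,1}$. The triangles formed from $\sigma,\sigma^{-1},1$ show that the permutation induced by $D_{i,\sigma}$ does not depend on $i$. Denote it by $A\mapsto A\cdot\sigma$. The other triangles give
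$$(A\cdot\sigma)\cdot\sigma'=A\cdot(\sigma\sigma')\qquad\text{whenever }\sigma,\sigma',\sigma\sigma'\in\Sigma.$$
Since $\Sigma$ contains all words of length at most two, the defining commutation relations of $G$ hold. We obtain a right action of $G$ that preserves joint entropies.

By E2, $A_{\sigma,P}\cdot\sigma\equiv A_{1,P}$. So the definition $A_{\gamma,P}=A_{1,P}\cdot\gamma^{-1}$ agrees with the given variables. It satisfies $A_{\gamma'\gamma,P}\equiv A_{\gamma,P}\cdot\gamma'^{-1}$, which is the required invariance. ∎
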